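# A direct proof of the universal property of dg orbit categories

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a direct proof of the universal property of dg orbit categories and of their pretriangulated hulls, which was stated by Keller and proved by Fan–Keller–Qiu. We present the orbit category by free generators, so that a bimodule over it is a lax equivariant bimodule together with contractions of certain cones. The theorem then comes down to splitting one upper triangular extension. We need neither the standard resolution over a tensor category nor Toën's theorem on dg localization. The latter, over a field, follows from the same argument.

## 1. Introduction

**Cluster categories and orbit categories.** The cluster category of an acyclic quiver was defined in [BMRRT] as an orbit category of a bounded derived category. Such a quotient need not inherit a triangulated structure. Keller [K2] therefore formed the orbit category at the dg level and passed to its pretriangulated hull. In Section 9 of that paper he stated a universal property: a quasi-functor out of the orbit category of $\mathcal A$ by $F$ amounts to a quasi-functor $G$ out of $\mathcal A$ together with an isomorphism between $GF$ and $G$.

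Fan, Keller and Qiu [FKQ] made this precise and proved it. They define $\mathcal A/F^{\mathbb Z}$ as a dg localization of the tensor category $T_{\mathcal A}(F)$, and they organize the pairs $(G,\gamma\colon GF\xrightarrow{\sim}G)$ into a dg category $\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B)$. Their main theorem is the following.

**Theorem 1.1** ([FKQ, Theorems 3.14 and 3.17]; Theorem 3.9 below). *Let $\mathcal A$ and $\mathcal B$ be small dg categories over a field and let $F\in\operatorname{rep}_{dg}(\mathcal A,\mathcal A)$. Restriction induces an isomorphism in $\operatorname{Hqe}$*
$$\operatorname{rep}_{dg}(\mathcal A/F^{\mathbb Z},\mathcal B)\xrightarrow{\ \sim\ }\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B).$$
*Morphisms $\mathcal A/F^{\mathbb Z}\to\mathcal B$ in $\operatorname{Hqe}$ correspond bijectively to isomorphism classes in $H^0(\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B))$. If $\mathcal B$ is pretriangulated, both statements also hold for $\operatorname{pretr}(\mathcal A/F^{\mathbb Z})$.*

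Here $F$ need not be invertible and $\mathcal A$ need not be pretriangulated.

The proof in [FKQ] first treats $T_{\mathcal A}(F)$, computing derived morphism complexes from the standard two-term resolution. It then quotes the enriched universal properties of the dg localization and of the pretriangulated hull. The former is a theorem of Toën [To, Corollaries 8.7 and 8.8], which rests on his description of the mapping spaces and internal Homs of dg categories. When $F$ is a Morita autoequivalence, Christ [Ch] identifies the orbit category with an $\infty$-categorical group quotient, and [FKQ] points out that this offers a second route in that case. We know of no other proof of the general statement.

**Free contractions.** We treat the tensor category and its localization in a single step. To invert a morphism, we freely adjoin a contraction of its cone. A bimodule over the resulting dg category is a triple $(G,\gamma,\varepsilon)$, where $\gamma\colon GF\to G$ is a map and $\varepsilon$ is a family of contractions. Both halves of the theorem can be read off from this description.

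- *Objects.* If $\gamma$ is a quasi-isomorphism, the cones are contractible, and any choice of $\varepsilon$ will do.
- *Morphisms.* Since $\gamma$ and $\varepsilon$ satisfy no relations once differentials are forgotten, they can be replaced by arbitrary upper triangular matrices. Splitting the resulting extension shows that the commutator with $(\gamma,\varepsilon)$ is surjective. So commuting strictly with $\gamma$ is as good as commuting up to homotopy. Commuting with $\varepsilon$ costs nothing, because that commutator lies in an acyclic complex.

This is the content of Lemma 3.5 and Proposition 3.6. They use only basic facts on cofibrant modules. Toën's bijection between quasi-functors and morphisms of $\operatorname{Hqe}$ enters, as in [FKQ], to translate the result into $\operatorname{Hqe}$.

The ingredients have a history. Free contractions are Drinfeld's [D, 3.1]. The four generators in Definition 3.3 go back to Kontsevich, see [D, 3.7], and they are a known model for dg localization, see [KL]. Extending a module by choosing contractions is familiar from dg quotients [CC, Section 5], whose universal property also has a model-categorical proof by Tabuada [Ta]. The triangular matrices come from Ringel's description of extensions of representations of species [R]. Without the contractions, Lemma 3.5 is the dual form of the resolution used in [FKQ]. Our contribution is to apply this one splitting to $\gamma$ and $\varepsilon$ together.

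### 1.1. Contents

Section 2 fixes conventions and deals with the pretriangulated hull. Section 3 introduces the free model and proves the theorem. The results of [FKQ] on Koszul duality are not discussed here.

## 2. Preliminaries

### 2.1. Notations and terminology

We work over a field $k$ and use the Koszul sign rule. The localization of the category of small dg categories at the quasi-equivalences is denoted by $\operatorname{Hqe}$.

Let $\mathcal C_{dg}(\mathcal B)$ be the dg category of right dg $\mathcal B$-modules. An *$\mathcal A$-$\mathcal B$-bimodule* is a dg functor $G\colon\mathcal A\to\mathcal C_{dg}(\mathcal B)$, and we write $G(X)=G(?,X)$. A *graded bimodule* is defined in the same way, with all differentials ignored. We write $\operatorname{Hom}_{\mathcal A}(G,G')$ for the complex of bimodule maps, leaving $\mathcal B$ out of the notation. For an $\mathcal A$-$\mathcal A$-bimodule $F$ and a bimodule map $b$, we put $GF=F\otimes_{\mathcal A}G$ and $bF=1\otimes b$.

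### 2.2. Cofibrant modules and quasi-functors

A dg module is *cofibrant* if it has the lifting property with respect to surjective quasi-isomorphisms. We use the following standard facts, see [K1, Section 3] and [K3, Section 3.2].

**(C1)** Every module has a cofibrant resolution. A module is cofibrant if it has an exhaustive filtration $0=M_{-1}\subseteq M_0\subseteq\cdots$ with cofibrant subquotients. The cofibrant modules are exactly the direct summands of the modules having such a filtration whose subquotients are sums of shifted representables.

**(C2)** A cofibrant module is projective as a graded module. A quasi-isomorphism between cofibrant modules is a homotopy equivalence.

The filtrations in (C1) split in the graded sense, so tensor products preserve them. This gives:

**(C3)** A functor given by tensoring with a bimodule, for instance a restriction, preserves cofibrant modules as soon as it takes representable modules to cofibrant ones.

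Over a field, the tensor product of a representable module with any complex is cofibrant. By (C3), a cofibrant bimodule is therefore cofibrant in each variable separately.

Let $\operatorname{rep}_{dg}(\mathcal A,\mathcal B)$ be the dg category of cofibrant bimodules $G$ such that each $G(X)$ is quasi-isomorphic to a representable module. As usual, we replace it by a small quasi-equivalent subcategory when viewing it in $\operatorname{Hqe}$.

**Theorem 2.1** ([To, Corollary 4.8]). *There is a natural bijection between the morphisms $\mathcal A\to\mathcal B$ in $\operatorname{Hqe}$ and the isomorphism classes in $H^0(\operatorname{rep}_{dg}(\mathcal A,\mathcal B))$.*

### 2.3. Dg localizations and pretriangulated hulls

Let $S$ be a set of closed morphisms of degree $0$ in a dg category $\mathcal E$. By definition, a *dg localization* $\mathcal E\to\mathcal E[S^{-1}]$ is a morphism of $\operatorname{Hqe}$ which is universal among those making $S$ invertible in $H^0$. We say that a bimodule $G$ *inverts $S$* if $G(\sigma)$ is a quasi-isomorphism for all $\sigma\in S$. Such bimodules form a full subcategory $\operatorname{rep}_{dg}(\mathcal E,\mathcal B)_S$ of $\operatorname{rep}_{dg}(\mathcal E,\mathcal B)$.

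The pretriangulated hull $\operatorname{pretr}(\mathcal E)$ is the dg category of one-sided twisted complexes over $\mathcal E$, see [BK] and [D, 2.4].

**Lemma 2.2.** *If $\mathcal B$ is pretriangulated, restriction is an equivalence of dg categories $\operatorname{rep}_{dg}(\operatorname{pretr}(\mathcal E),\mathcal B)\to\operatorname{rep}_{dg}(\mathcal E,\mathcal B)$.*

*Proof.* Extend an $\mathcal E$-$\mathcal B$-bimodule $G$ to twisted complexes by
$$G\Big(\bigoplus X_i[n_i],\alpha\Big)=\Big(\bigoplus G(X_i)[n_i],\ d+G(\alpha)\Big).$$
Dg functors preserve shifts and cones, so extension and restriction are quasi-inverse equivalences between the dg categories of all bimodules. Each new value of $G$ is built from old ones by finitely many shifts and cones. Hence both functors preserve surjective quasi-isomorphisms, and therefore cofibrant objects. As $\mathcal B$ is pretriangulated, both also preserve the condition that all values be quasi-isomorphic to representables. ∎

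## 3. Construction and universal property of orbit categories

Fix small dg categories $\mathcal A,\mathcal B$ and a cofibrant $\mathcal A$-$\mathcal A$-bimodule $F$.

### 3.1. The left lax quotient and equivariant functors

**Definition 3.1** ([FKQ, Definition 3.5 and Remark 3.7]). The *left lax quotient* is the tensor category
$$\mathcal T=T_{\mathcal A}(F)=\mathcal A\oplus F\oplus(F\otimes_{\mathcal A}F)\oplus\cdots.$$
It has the same objects as $\mathcal A$.

Since $\mathcal T$ is freely generated by $F$ over $\mathcal A$, a $\mathcal T$-$\mathcal B$-bimodule is a pair $(G,\gamma)$, where $G$ is an $\mathcal A$-$\mathcal B$-bimodule and $\gamma\colon GF\to G$ is a closed map of degree $0$. For two such pairs, the complex $\operatorname{Hom}_{\mathcal T}(G,G')$ is the kernel of the chain map
$$\delta\colon\operatorname{Hom}_{\mathcal A}(G,G')\to\operatorname{Hom}_{\mathcal A}(GF,G'),\qquad \delta(b)=\gamma'\circ bF-b\circ\gamma .$$

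**Definition 3.2** ([FKQ, Definition 3.3]). The objects of the *left lax equivariant category* $\mathcal L$ are the pairs $(G,\gamma)$ with $G\in\operatorname{rep}_{dg}(\mathcal A,\mathcal B)$. Its morphism complexes are the homotopy kernels of the maps $\delta$. Thus a morphism of degree $n$ is a pair $(b,h)$ with $b\in\operatorname{Hom}^n_{\mathcal A}(G,G')$ and $h\in\operatorname{Hom}^{n-1}_{\mathcal A}(GF,G')$, and
$$d(b,h)=\big(db,\ dh+(-1)^n\delta(b)\big),\qquad (b',h')\circ(b,h)=\big(b'b,\ b'h+(-1)^n h'\circ bF\big).$$

For a set $S$ of closed morphisms of degree $0$ in $\mathcal T$, let $\mathcal L_S\subseteq\mathcal L$ be the full subcategory of pairs which, viewed as $\mathcal T$-$\mathcal B$-bimodules, invert $S$.

### 3.2. Freely adjoining contractions

**Definition 3.3.** Let $\mathcal O=\mathcal T\langle S\rangle$ be obtained from $\mathcal T$ by freely adjoining, for each $\sigma\colon X\to Y$ in $S$, morphisms
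$$u\colon Y\to X,\qquad s\colon Y\to Y,\qquad t\colon X\to X,\qquad w\colon X\to Y$$
of degrees $0,-1,-1,-2$, with
$$du=0,\qquad ds=1-\sigma u,\qquad dt=1-u\sigma,\qquad dw=\sigma t-s\sigma. \tag{3.1}$$

For a $\mathcal T$-$\mathcal B$-bimodule $G$, let $C_\sigma G=G(Y)\oplus G(X)[1]$ be the cone of $G(\sigma)$, with differential $D=\left(\begin{smallmatrix}d&\sigma\\0&-d\end{smallmatrix}\right)$. An action of the four generators on $G$ is the same as a $\mathcal B$-linear endomorphism
$$\varepsilon_\sigma=\begin{pmatrix}s&w\\u&-t\end{pmatrix}$$
of $C_\sigma G$ of degree $-1$. The equations (3.1) are the four entries of $D\varepsilon_\sigma+\varepsilon_\sigma D=1$. We obtain the following dictionary.

- A *graded* $\mathcal O$-$\mathcal B$-bimodule is a triple $(G,\gamma,\varepsilon)$. Here $G$ is a graded $\mathcal A$-$\mathcal B$-bimodule, and $\gamma$ and the $\varepsilon_\sigma$ are **arbitrary** maps of the above type, of degrees $0$ and $-1$.
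- A *dg* $\mathcal O$-$\mathcal B$-bimodule is such a triple in which $G$ is a dg bimodule, $\gamma$ is closed, and each $\varepsilon_\sigma$ is a contraction of $C_\sigma G$.
- A homogeneous map $b\in\operatorname{Hom}_{\mathcal A}(G,G')$ is $\mathcal O$-linear if and only if $\delta(b)=0$ and $\theta(b)=0$, where
$$\theta(b)=\big(\varepsilon'_\sigma\circ C_\sigma b-(-1)^{|b|}\,C_\sigma b\circ\varepsilon_\sigma\big)_{\sigma\in S},\qquad C_\sigma b=\operatorname{diag}\big(b_Y,(-1)^{|b|}b_X\big).$$

Indeed, up to sign, the entries of $\theta(b)$ are the graded commutators of $b$ with $u,s,t,w$. The map $\theta$ has degree $-1$ and takes values in
$$K=\prod_{\sigma\in S}\operatorname{Hom}_{\mathcal B}(C_\sigma G,C_\sigma G').$$

We first check that restriction stays within the categories $\operatorname{rep}_{dg}$.

**Lemma 3.4.** *Restriction along $\mathcal A\to\mathcal T$ and along $\mathcal T\to\mathcal O$ preserves cofibrant bimodules.*

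*Proof.* By (C3), it suffices to show that the left modules $\mathcal T(X,?)$ over $\mathcal A$ and $\mathcal O(X,?)$ over $\mathcal T$ are cofibrant. As $F$ is cofibrant in each variable, $F\otimes_{\mathcal A}?$ preserves cofibrant left modules. This settles $\mathcal T(X,?)=\bigoplus_p F^{\otimes p}(X,?)$.

Next give $\mathcal T$ weight $0$ and give $u,s,t,w$ the weights $1,2,2,3$. Filter $\mathcal O(X,?)$ by the total weight of words. By (3.1), the differential lowers the weight of each new generator. So each subquotient is a direct sum of modules $\mathcal T(Y,?)\otimes_kV$ with $V$ a complex, and (C1) applies. ∎

The next lemma is the heart of the proof.

**Lemma 3.5.** *Let $G,G'$ be graded $\mathcal O$-$\mathcal B$-bimodules, with $G$ projective. Then the map*
$$(\delta,\theta)\colon\operatorname{Hom}_{\mathcal A}(G,G')\longrightarrow\operatorname{Hom}_{\mathcal A}(GF,G')\oplus K[-1]$$
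*is surjective.*

*Proof.* Shifting $G'$ changes graded commutators only by signs, so it suffices to treat an element $(h,e)$ of degree $0$. By the dictionary, the matrices
$$\begin{pmatrix}\gamma'&-h\\0&\gamma\end{pmatrix},\qquad\begin{pmatrix}\varepsilon'_\sigma&-e_\sigma\\0&\varepsilon_\sigma\end{pmatrix}$$
make $G'\oplus G$ a graded $\mathcal O$-$\mathcal B$-bimodule, and the projection onto $G$ is $\mathcal O$-linear. As $G$ is projective, the projection has an $\mathcal O$-linear section $\binom b1$. Its linearity reads
$$\gamma'\circ bF-h=b\circ\gamma,\qquad\varepsilon'_\sigma\circ C_\sigma b-e_\sigma=C_\sigma b\circ\varepsilon_\sigma .$$
That is, $\delta(b)=h$ and $\theta(b)=e$. ∎

**Proposition 3.6.** *The dg functor*
$$\Phi_S\colon\operatorname{rep}_{dg}(\mathcal T\langle S\rangle,\mathcal B)\to\mathcal L_S,\qquad(G,\gamma,\varepsilon)\mapsto(G,\gamma),\quad b\mapsto(b,0),$$
*is a quasi-equivalence.*

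*Proof.* It is well defined by Lemma 3.4 and because the cones $C_\sigma G$ are contractible.

*Morphisms.* Let $G,G'\in\operatorname{rep}_{dg}(\mathcal O,\mathcal B)$. If $b$ is $\mathcal T$-linear, then $d(C_\sigma b)=C_\sigma(db)$. Since $d\varepsilon_\sigma=1$ and $d\varepsilon'_\sigma=1$, it follows that $d\theta(b)=-\theta(db)$. So (C2) and Lemma 3.5 give two exact sequences of complexes
$$0\to\operatorname{Hom}_{\mathcal O}(G,G')\to\operatorname{Hom}_{\mathcal T}(G,G')\xrightarrow{\ \theta\ }K[-1]\to0,$$
$$0\to\operatorname{Hom}_{\mathcal T}(G,G')\to\operatorname{Hom}_{\mathcal A}(G,G')\xrightarrow{\ \delta\ }\operatorname{Hom}_{\mathcal A}(GF,G')\to0 .$$
The complex $K$ is acyclic because each $C_\sigma G'$ is contractible. The kernel of a surjective chain map is quasi-isomorphic to its homotopy kernel. Hence both inclusions
$$\operatorname{Hom}_{\mathcal O}(G,G')\subseteq\operatorname{Hom}_{\mathcal T}(G,G')\subseteq\mathcal L(\Phi_SG,\Phi_SG')$$
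are quasi-isomorphisms.

*Objects.* Let $(G,\gamma)\in\mathcal L_S$. Each $G(\sigma)$ is a quasi-isomorphism of cofibrant $\mathcal B$-modules, so its cone has a contraction $\varepsilon_\sigma$. Take a cofibrant resolution $p\colon P\to(G,\gamma,\varepsilon)$ of $\mathcal O$-$\mathcal B$-bimodules. Then $P\in\operatorname{rep}_{dg}(\mathcal O,\mathcal B)$. By Lemma 3.4 and (C2), $p$ is a homotopy equivalence of $\mathcal A$-$\mathcal B$-bimodules.

Composition with the closed morphism $(p,0)\colon\Phi_SP\to(G,\gamma)$ sends $(b,h)$ to $(pb,ph)$. It is a quasi-isomorphism on both terms of each homotopy kernel, hence on each morphism complex. By Yoneda's lemma, $(p,0)$ is invertible in $H^0(\mathcal L_S)$. ∎

**Corollary 3.7.** *The inclusion $\mathcal T\to\mathcal T\langle S\rangle$ is a dg localization at $S$.*

*Proof.* It makes $S$ invertible by (3.1). The functor $\Phi_S$ factors as
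$$\operatorname{rep}_{dg}(\mathcal T\langle S\rangle,\mathcal B)\longrightarrow\operatorname{rep}_{dg}(\mathcal T,\mathcal B)_S\xrightarrow{\ \Phi_\emptyset\ }\mathcal L_S .$$
By Proposition 3.6, the composite is a quasi-equivalence and the second functor is quasi-fully faithful. So the first functor is a quasi-equivalence, for every $\mathcal B$. Now pass to isomorphism classes and apply Theorem 2.1. ∎

### 3.3. The dg orbit category

From now on, let $F\in\operatorname{rep}_{dg}(\mathcal A,\mathcal A)$. For each object $X$, choose an object $FX$ and a quasi-isomorphism $\mathcal A(?,FX)\to F(?,X)$. The image of the identity is a closed morphism of degree $0$
$$q_X\in F(FX,X)\subseteq\mathcal T(FX,X).$$

**Definition 3.8** ([FKQ, Definitions 3.11 and 3.13]). The *dg orbit category* $\mathcal A/F^{\mathbb Z}$ is the dg localization of $\mathcal T$ at $S=\{q_X\mid X\in\mathcal A\}$. The *equivariant category* $\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B)$ is the full subcategory of $\mathcal L$ of pairs $(G,\gamma)$ such that every $\gamma_X$ is a quasi-isomorphism, that is, an isomorphism in $H^0(\mathcal B)$.

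**Theorem 3.9.** *Restriction to $\mathcal A$, together with the action of $F$, induces*

1. *an isomorphism $\operatorname{rep}_{dg}(\mathcal A/F^{\mathbb Z},\mathcal B)\xrightarrow{\sim}\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B)$ in $\operatorname{Hqe}$;*
2. *a bijection from the morphisms $\mathcal A/F^{\mathbb Z}\to\mathcal B$ in $\operatorname{Hqe}$ to the isomorphism classes in $H^0(\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B))$.*

*If $\mathcal B$ is pretriangulated, both statements also hold with $\operatorname{pretr}(\mathcal A/F^{\mathbb Z})$ in place of $\mathcal A/F^{\mathbb Z}$.*

*Proof.* By Corollary 3.7, we may take $\mathcal A/F^{\mathbb Z}=\mathcal T\langle S\rangle$. For $(G,\gamma)\in\mathcal L$, the map $G(q_X)$ is the composite
$$G(FX)=\mathcal A(?,FX)\otimes_{\mathcal A}G\longrightarrow F(?,X)\otimes_{\mathcal A}G\xrightarrow{\ \gamma_X\ }G(X).$$
The first arrow is a homotopy equivalence, because $\mathcal A(?,FX)\to F(?,X)$ is one by (C2). Hence $\mathcal L_S=\mathbb Z\text{-Eq}(\mathcal A,F,\mathcal B)$, and (1) is Proposition 3.6. Lemma 2.2 gives (1) for the pretriangulated hull. In both cases, (2) follows from (1) and Theorem 2.1. ∎

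**Remark 3.10.** In particular, every equivariant pair $(G,\gamma)$ with pretriangulated target comes from a unique morphism $\overline G\colon\operatorname{pretr}(\mathcal A/F^{\mathbb Z})\to\mathcal B$ in $\operatorname{Hqe}$, and $\overline G$ extends $G$. Uniqueness refers to the pair and not to $G$ alone. For instance, let $\mathcal A=F=k$ and let $\mathcal B$ consist of the finite-dimensional complexes. Then non-conjugate automorphisms $\gamma$ of $G=k^2$ give different extensions.

**Remark 3.11.** For $S=\emptyset$, Proposition 3.6 is the universal property of the left lax quotient [FKQ, Proposition 3.8]. For $F=0$, it is the enriched universal property of dg localization [To, Corollary 8.8] over a field. A reader who prefers to quote Toën's theorem can take $S=\emptyset$ and delete $\varepsilon$, $\theta$ and $K$ from Section 3.2. What remains is one triangular matrix and one cofibrant resolution.
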